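\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}

\title{Circle Actions from Local Orientations of $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented $3$-manifold with a taut local orientation is known to be irreducible or $S^2\times S^1$. We show that its fundamental group acts faithfully on the circle. If the dual branched surface carries a lamination, the manifold has a taut foliation. If it does not, the action can be chosen to have the Euler class of the branched surface. In particular, the Weeks manifold has no taut local orientation.
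\end{abstract}

\maketitle

\section{Introduction}

A taut local orientation is a way of directing the edges of a triangulated $3$-manifold $M$ which imitates the directions induced by a taut foliation. Calegari {\bf [Ca1]} introduced these structures and extended Novikov's theorem to them: the universal cover has a normal foliation with incompressible leaves, and $M$ is irreducible or $S^2\times S^1$. We extend Thurston's theorem on circle actions to the same setting. Our main result, Theorem~\ref{main}, is that {\em if $M$ has a taut local orientation, then $\pi_1(M)$ acts faithfully on the circle}.

Such actions were known for taut foliations and pseudo-Anosov flows on atoroidal manifolds, by Thurston and Calegari--Dunfield {\bf [CD]}, and for quasigeodesic flows on hyperbolic manifolds, by Calegari {\bf [Ca4]}. Dunfield {\bf [Du]} gave an additional combinatorial condition under which an edge orientation yields a taut foliation. In general, however, the branched surface dual to a taut local orientation need not carry any lamination {\bf [Ca2]}, and we assume nothing about the geometry of $M$ or of directed paths. One consequence is that the Weeks manifold has no taut local orientation. Through the correspondence with cone fields in {\bf [Ca2]}, this gives a negative answer to the question in {\bf [Ca3]} of whether every hyperbolic $3$-manifold has a taut cone field.

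\vskip 12pt

The difficulty is that the foliation of the universal cover is not equivariant. In section 2 we therefore consider all the planes carried by the lifted branched surface at once. In section 3 we introduce certain directions to infinity in these planes, called tips, and the graph which records when two tips lie on one plane.

\vskip 12pt

In the next two sections we show that the circular orders on the separate planes extend canonically to each component of this graph. The rule which breaks ties is modelled on Thurston's leftmost sections {\bf [CD]}, and on the merging of conjugate partial orders in {\bf [DM]}.

\vskip 12pt

In section 6 we show that if the branched surface carries nothing, then the graph is connected. This gives a circle action with the expected Euler class, and so Thurston's inequality. In section 7 we apply the same construction to the complementary regions of a maximal lamination, and fill them in to get a taut foliation. In that case we do not control the Euler class.

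\vskip 12pt

Throughout, $M$ is closed, connected and oriented, and circle actions preserve orientation. Homology has coefficients in $\mathbb Z/2$ unless we say otherwise.

\section{Leaves in the Universal Cover}

A {\it taut local orientation} on a triangulation of $M$ is a direction on each edge such that
\begin{enumerate}
\item the outgoing neighbors of each vertex span a nonempty connected subgraph of its link, and so do the incoming neighbors;
\item the vertices of each tetrahedron are totally ordered;
\item every vertex can be reached from every other by a directed path;
\item no directed loop is null-homotopic.
\end{enumerate}
The dual $2$-skeleton is then a co-oriented branched surface $B$ whose complementary regions are copies of $D^2\times I$ (see {\bf [Ca2]}). Its tangent planes extend to an oriented plane field on $M$, with Euler class $e(B)$.

Fix such a structure and put $G=\pi_1(M)$. Until Theorem~\ref{main} we assume $M\ne S^2\times S^1$. Then $M$ is irreducible by {\bf [Ca1]}, and $G$ is infinite by (4). So $\tilde M$ is contractible and has one end.

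The vertex set $V$ of $\tilde M$ is partially ordered by directed paths. Let $I^+(X)$ and $I^-(X)$ be the smallest upper and lower sets containing $X\subset V$. A {\it cell} is the $2$-cell dual to an edge $p\to q$; we call $p$ its {\it tail} and $q$ its {\it head}. Let $|X|$ be the union of the closed $3$-cells dual to $X$, and $\partial X$ its boundary surface. We call $X$ connected if $|X|$ is.

By (1), the boundary of $|v|$ consists of an incoming disk and an outgoing disk. So if two lower sets differ by one vertex $v$, their boundaries differ by an isotopy across $|v|$.

\begin{lem}\label{small}
Let $D\subsetneq D^*$ be lower sets and let $F\subset V$ be finite. There is a lower set $D'$ with $D\subsetneq D'\subset D^*$ such that $D'-D$ is a single vertex or misses $F$. The same holds for upper sets.
\end{lem}
\begin{pf}
Enlarge $F$ to meet $D^*-D$, and let $v$ be minimal in $F\cap(D^*-D)$. If $v$ is minimal in $D^*-D$, add it to $D$. Otherwise add $I^-(u)$ for some $u<v$ outside $D$.
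\end{pf}

The next lemma is a form of the incompressibility theorem of {\bf [Ca1]}, and rests on the same area estimate.

\begin{lem}\label{plane}
If $X$ is an upper or lower set, then $H_1(|X|)=0$ and every component of $\partial X$ is a plane.
\end{lem}
\begin{pf}
Some directed loop in $M$ runs over every edge. Its preimage is the boundary of a locally finite integral $2$-chain $z$, since $H^2(\tilde M;\mathbb Z)=0$. A triangle which meets $\partial X$ does so in its long edge and one short edge, and these have opposite signs in its boundary. Hence a finite set $f$ of cells of $\partial X$ has at most $\sum|z(t)|$ elements, summed over the triangles dual to $\partial f$. So $\partial X$ has no closed component, and $f$ lies in a compact set depending only on $\partial f$, and not on $X$.

Suppose $U$ is an upper set and a $1$-cycle $\gamma\subset|U|$ does not bound in $|U|$. By Zorn's lemma, take $U$ maximal with this property. Write $\gamma=\partial(c_++c_-)$ with $c_+\subset|U|$ and $c_-\subset|V-U|$, and put $\beta=\partial c_-\subset\partial U$. Enlarge $U$ to $U'$ by Lemma~\ref{small}, with $F$ very large. As $\gamma$ bounds in $|U'|$, the set $U'-U$ is not a single vertex, so it misses $F$. Now $\beta$ bounds on both sides of $\partial U'$, so by Mayer--Vietoris it bounds some $f\subset\partial U'$. If $F$ was large enough, $f\subset\partial U$. Then $\gamma=\partial(c_++f)$, a contradiction.

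Lower sets are similar, and Mayer--Vietoris now gives $H_1(\partial X)=0$.
\end{pf}

Mayer--Vietoris also gives the following.
\begin{itemize}
\item[(a)] The intersection of two connected lower sets, or of two connected upper sets, is connected or empty.
\item[(b)] If a connected upper or lower set is the disjoint union of connected sets $X$ and $Y$, then $|X|\cap|Y|$ is connected.
\item[(c)] For a lower set $D$, the components of $\partial D$ are the edges of a tree whose vertices are the components of $D$ and of $V-D$.
\end{itemize}

A {\it leaf} $L$ is a component of the boundary of a lower set. It divides $V$ into a connected lower set $L^-$ and a connected upper set $L^+$, and every such division comes from a leaf. Write $K\le L$ if $K^-\subset L^-$. Call $K,L$ {\it compatible} if $K^-\cap L^-$ and $K^+\cap L^+$ are nonempty. In that case, by (a), there are leaves $K\vee L$ and $K\wedge L$ with negative sides $K^-\cup L^-$ and $K^-\cap L^-$.

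Two leaves {\it cross} if they cannot be made disjoint by a normal isotopy. Boundary components of nested lower sets do not cross. A nonempty $G$-invariant family of pairwise non-crossing leaves is totally ordered over each cell, and together with its limits it forms a lamination carried by $B$.

\section{The Graph of Tips}

A {\it tip} $a$ is a nested sequence $a_1\supset a_2\supset\cdots$ of nonempty connected open subsets of a leaf which eventually miss each compact set. Cofinal sequences define the same tip. The tails and heads of $a$ are those of the cells whose interiors meet $a_n$, for large $n$. The tails form a connected set.

For a leaf $L$, write $a\le L$ if the tails of $a$ lie in $L^-$, and $a\ge L$ if its heads lie in $L^+$. Both hold exactly when $a$ lies on $L$, written $a\in L$. If just one holds we write $a<L$ or $a>L$, and say that $a$ is below or above $L$. For compatible $K,L$ and $a\in K$, note that
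$$a\ge L\ \Rightarrow\ a\in K\vee L,\qquad a\le L\ \Rightarrow\ a\in K\wedge L.$$

\begin{defn}
Fix a lower set $D_0$ and a disjoint upper set $U_0$, possibly empty. A leaf is {\it admissible} if it has no cell with both ends in $D_0$ or both ends in $U_0$. A {\it system} is a set of tips such that
\begin{itemize}
\item the tails of each tip eventually lie on one side of each admissible leaf;
\item distinct tips on a common leaf are eventually disjoint;
\item two tips (possibly equal) which lie on a common leaf lie on a common admissible leaf.
\end{itemize}
Its graph $\Gamma$ has the tips as vertices, with $a\sim b$ if $a\ne b$ and they lie on a common leaf.
\end{defn}

Fix a system. Leaves chosen through its tips are always taken to be admissible; admissibility is preserved by $\vee$ and $\wedge$. Let $N[a]$ consist of $a$ and its neighbors. A {\it square} is an induced cycle of length $4$.

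\begin{lem}\label{side}
Let $a\in K$.
\begin{enumerate}
\item If $L$ is compatible with $K$, and $b\in L$ is not in $N[a]$, then $b>K$ iff $a<L$.
\item Each component of $\Gamma-N[a]$ lies entirely above or entirely below $K$.
\item Every finite clique of $\Gamma$ lies on an admissible leaf.
\end{enumerate}
\end{lem}
\begin{pf}
If (1) failed, $K\vee L$ or $K\wedge L$ would contain $a$ and $b$. If $b\sim b'$ lie outside $N[a]$ and on opposite sides of $K$, then a leaf $L\ni b,b'$ is compatible with $K$, and (1) puts $a$ on both sides of $L$. This proves (2).

For (3), let the clique be $r_1,\dots,r_n$ with $n\ge3$. By induction choose $K_i$ containing all but perhaps $r_i$. After renumbering, either $r_i\ge K_i$ for $i=1,2$, or $r_i\le K_i$ for $i=1,2$. Take $K_1\vee K_2$ or $K_1\wedge K_2$.
\end{pf}

\begin{lem}\label{hole}
There is no induced cycle of length at least $5$. If $a,b,c,d$ is a square, $K\ni a,b$ and $L\ni c,d$, then $c>K$ iff $a<L$. In particular $K^-$ meets $L^-$.
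\end{lem}
\begin{pf}
Let $r_1,\dots,r_n$ be an induced cycle with $n\ge4$, and choose $L_i\ni r_i,r_{i+1}$. Let $\alpha_i,\beta_i\in\{\pm\}$ be the sides of $L_i$ on which $r_{i+2}$ and $r_{i-1}$ lie. Lemma~\ref{side}(1) gives $\beta_{i+1}=-\alpha_i$. If $n=4$ and $\alpha_j\ne\beta_j$ for some $j$, then $L_j$ and $L_{j+2}$ are compatible. Hence $\alpha_j=-\alpha_{j+2}$ and $\beta_j=-\beta_{j+2}$, which gives the assertion.

Otherwise each $L_i$ has all the other vertices on one side; for $n\ge5$ this follows from Lemma~\ref{side}(2) at $r_i$ and $r_{i+1}$. We derive a contradiction. The sides alternate, so say the other vertices are above $L_i$ for odd $i$ and below $L_j$ for even $j$. Put
$$D^*=\bigcap_{j\ {\rm even}}L_j^-,\qquad D_i=L_i^-\cap D^*,\qquad U_j=L_j^+ .$$
These sets are connected. The $D_i$ are pairwise disjoint by Lemma~\ref{side}(1).

Let $D$ be a lower set with $\bigcup D_i\subset D\subset D^*$. Each $r_k$ lies on $\partial D$, so our cycle gives a closed walk of length $n$ in the tree (c). It uses each of its edges at least twice, and only consecutive $r_k$ can share an edge. So the walk goes round a star. Thus either the $D_i$ lie in distinct components of $D$ and the $U_j$ lie in one component of $V-D$, or the $D_i$ lie in one component and the $U_j$ in distinct ones.

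The first alternative holds for $\bigcup D_i$ but not for $D^*$. By Zorn's lemma, take $D$ maximal with the $D_i$ in distinct components. Let $F\subset V-D$ be a finite connected set meeting every $U_j$. For the set $D'$ of Lemma~\ref{small}, the $U_j$ still lie in one component of $V-D'$. This contradicts maximality.
\end{pf}

For $a,c$ at distance two, write $a\ll c$ if $c$ is above a leaf through $a$ and a common neighbor $b$. Equivalently, $a$ is below a leaf through $b$ and $c$. By the last two lemmas this is independent of the choices, and exactly one of $a\ll c$, $c\ll a$ holds.

For a component $\A$ of $\Gamma-N[a]$, let $\partial\A$ be the set of vertices outside $\A$ with a neighbor in $\A$. These are neighbors of $a$. Applying Lemma~\ref{hole} to a shortest path through $\A$, closed up through $a$ if necessary, we get:
\begin{itemize}
\item[$(*)$] Distinct $b,b'\in\partial\A$ either have a common neighbor in $\A$, or lie in a square $b,x,x',b'$ with $x,x'\in\A$.
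\end{itemize}

\begin{lem}\label{sign}
The relation $\ll$ is transitive on the neighbors of any vertex. Within a component of $\Gamma$ there are signs $\sigma(a,c)$, for $c\notin N[a]$, which are constant on components of $\Gamma-N[a]$, and such that for $c$ at distance two, $\sigma(a,c)=+$ iff $a\ll c$.
\end{lem}
\begin{pf}
Let $a\ll c\ll d$ be neighbors of $b$. A leaf $K\ni b,c$ has $a$ below and $d$ above, so $d\notin N[a]$ by Lemma~\ref{side}(2). If $L\ni a,b$, then $K\wedge L$ contains $a,b$ and has $d$ above it. So $a\ll d$.

For $b\in\partial\A$, all leaves through $a$ and $b$ have $\A$ on the same side. This side is the same for $b$ and $b'$ if they have a common neighbor in $\A$, or if they are adjacent, by Lemma~\ref{side}(3). By $(*)$ it is independent of $b$, and we take it as $\sigma$.
\end{pf}

A {\it peak} is an induced path $x,u,v,y$ with $x\ll v$ and $y\ll u$. A {\it valley} has both relations reversed. Everything we say about peaks holds for valleys, with upper and lower exchanged. Given a peak, let $\A$ be the component of $\Gamma-N[v]$ containing $x$, and $\B$ the component of $\Gamma-N[u]$ containing $y$.

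\begin{lem}\label{peak}
The sets $\A\cup\partial\A$ and $\B\cup\partial\B$ are disjoint. If $u'\in\partial\A$ and $v'\in\partial\B$ have neighbors $x'\in\A$ and $y'\in\B$ respectively, then $x',u',v',y'$ is a peak, and $K^-\cap L^-=\emptyset$ for all $K\ni x',u'$ and $L\ni v',y'$.
\end{lem}
\begin{pf}
We first prove the second assertion when $(x',u')=(x,u)$. As $v>K$, Lemma~\ref{side}(2) at $x$ and then at $u$ shows that $\B$ is above $K$. Also $y'\ll u$, so $u>L$. By Lemma~\ref{side}(1), $K$ and $L$ are not compatible. Their positive sides meet, so $K^-\cap L^-=\emptyset$. Hence $v'>K$ and $x>L$. Since $K$ was arbitrary, $v'\notin N[x]$ and $x\ll v'$. By Lemma~\ref{hole}, $x,u,v',y'$ is not a square, so it is a peak. The case $(v',y')=(v,y)$ is symmetric. In particular we may replace $x$ by any neighbor of $u$ in $\A$.

Next let $u'\in\partial\A$. If $u'\in\B$, then by $(*)$ we may take $x\sim u'$. As $u'\ll u$, it lies below $K\ni x,u$, whereas $\B$ is above $K$. So $u'\notin\B$.

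Suppose $u'\in\partial\B$. By the first paragraph $u,u'$ have no common neighbor in $\A$, so there is a square $u,x,x',u'$ as in $(*)$. A leaf through $u,u',v$ has $x'$ below it, since $x'\ll v$. So $x'\ll u$, and $x'$ is below $K\ni x,u$. Thus $x'$ is not in $\B$, and has no neighbor there. If $y'\in\B$ is a neighbor of $u'$ and $L\ni u',y'$, then $K^-\cap L^-=\emptyset$ gives $x'>L$. So there is a neighbor $x'\in\A$ of $u'$ with $y'\ll x'$ for every neighbor $y'\in\B$ of $u'$. By symmetry the same holds with $\A,\B$ exchanged, which is absurd.

So $\partial\A$ misses $\B\cup\partial\B$, and symmetrically. Since $\B$ is connected and $y\notin\A$, the first assertion follows. Apply it to the two peaks $x,u,v,y$ and $x',u',v,y$, which have the same $\A$. It shows that they have the same $\B$. The first paragraph, applied to the latter peak, finishes the proof.
\end{pf}

\section{Rotation Numbers}

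Choose a nowhere zero section of the plane field on $\tilde M$, and measure angles from it in full turns. A {\it spine} of a tip $a$ is a smooth properly embedded ray in $a_1$ which eventually lies in each $a_n$. A {\it lift} $\tilde a$ is a spine with a continuous real determination $\theta_a$ of the angle of its tangent. Adding $1$ to $\theta_a$ gives $\tilde a+1$.

Let $a,b$ be disjoint tips on a leaf $L$. Take an embedded line $\ell\subset L$ which comes in along the spine of $a$ and goes out along that of $b$, with angle function $\theta_\ell$. Define
$$\rho(\tilde a,\tilde b)=(\theta_b-\theta_\ell)|_{\rm out}-(\theta_a-\theta_\ell)|_{\rm in}\ \in\ \mathbb Z+\tfrac12 .$$
The definition makes sense for any two disjoint proper rays in $L$.

To interpret $\rho$, identify $L$ with $\mathbb R^2$ and homotope the section to a constant one. Following secants, as in Hopf's proof of the Umlaufsatz, turns $\theta_a$ into a branch of the polar angle on $a_n$. That is, it lifts $a_n$ to the infinite cyclic cover of a neighborhood of infinity. Then $\rho(\tilde a,\tilde b)=\frac12$ iff $\tilde b$ lies between $\tilde a$ and $\tilde a+1$ in this cover.

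We identify two lifts of $a$ if they give the same branch. This does not depend on $L$. Indeed, we may give the two spines a common initial segment and join them far out in $a_n$. The branches are then compared by the intersection number of the resulting loop with a spine, which is computed inside $a_1$.

An angle function is the same thing as a lift of the unit tangent field to the universal cover of the unit circle bundle of the plane field. So the fundamental group $\hat G$ of this bundle acts on lifts, preserving $\rho$. It is the central extension of $G$ by $\mathbb Z$ with class $e(B)$.

\begin{lem}\label{rho}
The number $\rho$ of two disjoint rays does not depend on the leaf containing them.
\end{lem}
\begin{pf}
Let $K,L$ contain both rays. Comparing each with $K\vee L$, we may assume $K\le L$. For each lower set $D$ between $K^-$ and $L^-$, the rays lie on one component of $\partial D$, by (c). This gives a value $\rho_D$. As $\ell$ leaves the rays only along a compact arc, $\rho_D$ is unchanged if we alter $D$ outside a suitable finite set. It is also unchanged if we add one vertex $v$, since $\ell$ can be chosen to avoid $|v|$. By Zorn's lemma there is a maximal $D$ with $\rho_D=\rho_{K^-}$. By Lemma~\ref{small} it is $L^-$.
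\end{pf}

The {\it weight} of a closed walk $r_1,\dots,r_n$ in $\Gamma$ is
$$w=\sum_{i\in\mathbb Z/n}\bigl(\tfrac12-\rho(\tilde r_i,\tilde r_{i+1})\bigr),$$
which does not depend on the lifts. A walk of length two has weight $1$. A triangle lies on a leaf, and has weight $1$ or $2$ according as it is counterclockwise or clockwise there.

\begin{lem}\label{square}
Every square has weight $2$.
\end{lem}
\begin{pf}
Label the square $a,b,c,d$ so that $a\ll c$ and $b\ll d$. Choose $K\ni a,d$ and $L\ni b,c$. These are compatible, and $J=K\wedge L$ contains $a,b$. The tails of $c$ lie in one component $P$ of $K^+\cap L^-$, and those of $d$ lie in one component $Q$ of $K^-\cap L^+$. No edge joins $P$ to $Q$. Every component of these two intersections is adjacent both to $J^-$ and to $K^+\cap L^+$. So adding $P$, $Q$ or both to $J^-$ gives leaves
$$J_P\ni c,b,\qquad J_Q\ni a,d,\qquad J_{PQ}\ni c,d.$$

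Since $a\notin J_P$, every $a_n$ meets $J\cap|P|$, which is connected by (b). Let $E_P$ be the union of $J\cap|P|$, a spine of $a$, and an arc joining them, the last two lying in $a_n$ for large $n$. Define $E_Q$ likewise using $b$. These are disjoint closed connected unbounded subsets of the plane $J$. So some properly embedded line $\lambda$ separates them.

The line $\lambda$ lies in all four leaves. Adding $P$ changes only the side of $\lambda$ which contained $a$, and $c$ lies in the new part. The same goes for $Q$, $b$ and $d$. By Lemma~\ref{rho}, we can lift the tips and the ends $\lambda_1,\lambda_2$ of $\lambda$ so that, in each leaf containing them, $\tilde a,\tilde c$ lie between $\tilde\lambda_1$ and $\tilde\lambda_2$, and $\tilde b,\tilde d$ lie between $\tilde\lambda_2$ and $\tilde\lambda_1+1$. Then $\rho(\tilde a,\tilde b)=\rho(\tilde c,\tilde b)=\rho(\tilde c,\tilde d)=\rho(\tilde a,\tilde d)=\frac12$.
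\end{pf}

\begin{lem}\label{unlink}
At a peak, let $u,u'\in\partial\A$ and $v,v'\in\partial\B$ be arbitrary. Then the closed walk $u,v,u',v'$ has weight $2$.
\end{lem}
\begin{pf}
This is clear if a vertex is repeated, and we have dealt with squares. So by symmetry assume $v\sim v'$. Choose $J\ni u,v,v'$ and $J'\ni u',v,v'$. We must show that $u$ in $J$ and $u'$ in $J'$ lie on the same side of a line from $v$ to $v'$.

By $(*)$ and Lemma~\ref{hole}, there are leaves through $u$ and through $u'$, each containing a tip of $\A$, whose negative sides meet. Let $D$ be the union of these sides, and define $D'$ likewise from $v,v'$. By Lemma~\ref{peak}, $D\cap D'=\emptyset$, so $\partial D$ and $\partial D'$ are leaves. The leaves
$$L_0=J\wedge J'\wedge\partial D',\qquad L_1=J\vee J'\vee\partial D$$
both contain $v,v'$. The set $W=|L_0^+|\cap|L_1^-|$ contains $J$, $J'$ and $|D|$, and is a surface near the spines of $v$ and $v'$. By Mayer--Vietoris, $H_1(W)=0$. Let $\kappa$ be a loop which crosses $W$ at the initial points of these two spines and otherwise misses it. It bounds a compact chain $\Delta$.

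Suppose $u,u'$ lie on opposite sides. The set $|D|$ has one end, because $\tilde M$ and $\partial D$ do. So there is a loop $\gamma\subset W-\Delta$ which runs from $v$ to $u$ in $J$, on to $u'$ in $|D|$, and back to $v$ in $J'$, crossing the spine of $v$ once and missing that of $v'$. Let $\gamma$ bound a compact chain in $W$. Its multiplicity is $0$ far out on both spines. So it is $1$ at the initial point of the spine of $v$, and $0$ at that of $v'$. Thus $\gamma$ links $\kappa$, although it misses $\Delta$.
\end{pf}

\section{Ordering the Tips}

Let $\C$ be a component of $\Gamma$ with more than one vertex. A {\it step} from $\tilde a$ to $\tilde b$ means that $a\sim b$ and $\rho(\tilde a,\tilde b)>0$. Write $\tilde a\sqsubseteq\tilde b$ if a sequence of steps, possibly empty, leads from $\tilde a$ to $\tilde b$.

If steps along a closed walk of weight $w$ lead from $\tilde a$ to $\tilde a+k$, then $k\ge w$. Cutting a closed walk along a chord gives $w=w_1+w_2-1$, and cutting at a repeated vertex gives $w=w_1+w_2$. By Lemmas~\ref{hole} and~\ref{square}, every nonconstant closed walk therefore has $w\ge1$. So $\sqsubseteq$ is a partial order. Lifts of equal or adjacent tips are comparable, and any two lifts satisfy $\tilde a-k\sqsubseteq\tilde b\sqsubseteq\tilde a+k$ for large $k$.

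\begin{defn}
An induced path $r_0,\dots,r_k$, with $k\ge0$, is {\it rising} if $r_i\ll r_{i+2}$ for all $i$. A {\it move} from $\tilde a$ to $\tilde c$ is a rising path from $a$ to $c$, subject to the condition $\tilde c\not\sqsubseteq\tilde a$. Write $\tilde a\prec\tilde b$ if a nonempty sequence of moves leads from $\tilde a$ to $\tilde b$.
\end{defn}

Moves of length one are steps, and moves of length zero add a positive integer.

\begin{lem}\label{splice}
Let $\pi=r_0,\dots,r_k$ and $\pi'=s_0,\dots,s_l$ be rising. Suppose that either $r_k=s_0$, or $\pi s_0$ and $r_k\pi'$ are induced paths. If $s_j\in N[r_i]$ for some $i<k$ and $j>0$, then there is a rising path from $r_0$ to $s_l$ of length less than $k+l$.
\end{lem}
\begin{pf}
Take $i$ least, and then $j$ greatest. If $r_i=s_j$ then $i=0$ and $j=l$, and we are done. Otherwise $r_0,\dots,r_i,s_j,\dots,s_l$ is induced. If $i>0$, the walk from $r_{i+1}$ along $\pi$ and $\pi'$ to $s_j$ avoids $N[r_{i-1}]$, so $r_{i-1}\ll s_j$ by Lemma~\ref{sign}.

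If $j<l$, put $s=s_{j+1}$; we need $r_i\ll s$. Note that $\sigma(s,r_k)=-$. If none of $r_i,\dots,r_k$ is in $N[s]$, then $\sigma(s,r_i)=-$ as required. Otherwise let $r_m$ be the last which is, so $i<m<k$. If $m\ge i+2$, then $\sigma(r_i,s)=\sigma(r_i,r_m)=+$. If $m=i+1$, then $r_i\ll r_{i+2}\ll s$ among the neighbors of $r_{i+1}$, and we use transitivity.
\end{pf}

\begin{lem}\label{normal}
If $\tilde a\prec\tilde b$, there is a sequence of moves from $\tilde a$ to $\tilde b$ whose paths concatenate to an induced path. In particular $\prec$ is a strict partial order.
\end{lem}
\begin{pf}
We begin with an observation. Suppose there are moves from $\tilde x$ to $\tilde c$ and from $\tilde c'$ to $\tilde y$, where $\tilde c\sqsubseteq\tilde c'$, and that every walk from $y$ to $x$ meets $N[c]$. Then $\tilde y\not\sqsubseteq\tilde x$. For otherwise $\tilde y\sqsubseteq\tilde z\sqsubseteq\tilde x$ with $\tilde z$ comparable to $\tilde c$, and so $\tilde c\sqsubseteq\tilde x$ or $\tilde y\sqsubseteq\tilde c'$.

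Take a sequence from $\tilde a$ to $\tilde b$ of least total length, and then with fewest moves. The observation applies to any two consecutive moves, from $x$ to $c$ to $y$, since either $x$ or $y$ lies in $N[c]$, or $\sigma(c,x)\ne\sigma(c,y)$. By minimality and Lemma~\ref{splice}, their concatenation is induced and is not rising.

Suppose the whole walk is not induced. Take two non-consecutive terms which are equal or adjacent, as close together along the walk as possible. By the last paragraph and Lemma~\ref{hole}, they are the ends of a square $r,c,c',s$. Here $cc'$ is one move, preceded by a move $\pi=x,\dots,r,c$ and followed by a move $\pi'=c',s,\dots,y$. Neither $\pi c'$ nor $c\pi'$ is rising, so $c'\ll r$ and $s\ll c$. Let $L\ni c,c'$. Then $r>L$ and $s<L$. Lemma~\ref{side}(2) at $c'$ and at $c$ gives $x>L$ and $y<L$. So every walk from $y$ to $x$ meets $N[c]$. By the observation and Lemma~\ref{splice}, one shorter move can replace these three, a contradiction.
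\end{pf}

\begin{thm}\label{order}
The relation $\prec$ totally orders the lifts of $\C$. It induces a circular order on $\C$ which agrees with the planar order on each leaf, and is preserved by every element of $G$ which preserves the system and $\C$.
\end{thm}
\begin{pf}
Only totality remains to be proved. Let $\tilde a\ne\tilde b$. We use induction on the least number of peaks and valleys in an induced path from $a$ to $b$. If there are none, the path or its reverse is rising, and $\tilde a,\tilde b$ are comparable by definition.

Otherwise we may assume that the first one is a peak $x,u,v,y$, since reversing both $\ll$ and $\sqsubseteq$ reverses $\prec$. Then $a\in\A$ and $b\in\B$. By Lemma~\ref{peak}, the path $a,\dots,x,u,v'$ is rising for each $v'\in\partial\B$. For each $u'\in\partial\A$, the path $u',v,y,\dots,b$ is induced and has fewer peaks and valleys. So $\tilde a$ is comparable with all lifts of $\partial\B$, and $\tilde b$ with all lifts of $\partial\A$.

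Suppose $\tilde a,\tilde b$ are incomparable. Lift $v$ so that $\tilde v\prec\tilde a\prec\tilde v+1$. There is no move from $\tilde a$ to $\tilde v$, so a sequence of steps leads from $\tilde v$ to $\tilde a$. It enters $\A$ through some $u_1\in\partial\A$. Thus $\tilde v\prec\tilde u_1\prec\tilde a$, and hence $\tilde u_1\prec\tilde b$.

Join $\tilde u_1$ to $\tilde b$ as in Lemma~\ref{normal}. Every vertex of $\partial\B$ is adjacent to $u_1$, so the path begins $u_1,v_2,y_2$ with $v_2\in\partial\B$ and $y_2\in\B$. As $y_2\ll u_1$, a move ends at $v_2$. Thus $\tilde u_1\prec\tilde v_2\prec\tilde b$, and hence $\tilde v_2\prec\tilde a$. As before, $\tilde v_2\prec\tilde u_3\prec\tilde a$ for some $u_3\in\partial\A$. We now have four steps
$$\tilde v\prec\tilde u_1\prec\tilde v_2\prec\tilde u_3\prec\tilde v+1 .$$
So this closed walk has weight at most $1$, contrary to Lemma~\ref{unlink}.
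\end{pf}

\section{Branched Surfaces Which Carry Nothing}

To use Theorem~\ref{order} we need an invariant component of $\Gamma$. We show first that components have frontiers which do not cross.

Fix a system. An admissible leaf $L$ {\it grazes} a vertex $m\notin D_0\cup U_0$ if $m$ is minimal in $L^+$. Moving $m$ to the other side then gives an admissible leaf $L^*$ with the same tips. Let $\Sigma_m$ be the set of components of $\Gamma$ with a tip on a leaf grazing $m$; it is empty if $m\in D_0\cup U_0$. For a cell $e$, let $\Sigma_e$ be the set of components with a tip on an admissible leaf through $e$.

For distinct $\C,\C'\in\Sigma_e$, choose such leaves $K,K'$. Write $\C<_e\C'$ if $\C'$ is above $K$, or equivalently if $\C$ is below $K'$. By Lemma~\ref{side} this is independent of the choices. It is a total order, as one sees by replacing $K$ with $K\wedge K'$. The orders for a short edge and the long edge of a triangle agree, since a leaf through the first passes through the second.

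\begin{lem}\label{front}
For each component $\C$, the cells $pq$ with $\C\in\Sigma_{pq}-\Sigma_q$ form a disjoint union of admissible leaves. As $\C$ varies these make up a non-crossing family $\Phi^+$. Using $\Sigma_{pq}-\Sigma_p$ gives another such family $\Phi^-$. If no leaf of $\Phi^+\cup\Phi^-$ separates the vertices $m,m'$, then $\Sigma_m=\Sigma_{m'}$.
\end{lem}
\begin{pf}
We claim that for each triangle $p<m<q$,
$$\Sigma_{pq}=\Sigma_{pm}\cup\Sigma_{mq},\qquad\Sigma_m=\Sigma_{pm}\cap\Sigma_{mq}.$$
The only point to check is that $\C\in\Sigma_m$ if $\C$ has tips $r\in K$ and $r'\in K'$, where $K$ contains $pm$ and $K'$ contains $mq$. In this case $m\notin D_0\cup U_0$. We may assume $K\le K'$: if $r\le K'$ replace $K$ by $K\wedge K'$, and otherwise replace $K',r'$ by $K\vee K',r$. The boundary of
$$\bigl(K^-\cup D_0\cup(I^-(m)-m)\bigr)\cap K'^-$$
has a component $L$ grazing $m$, and $K\le L\le K'$. A path from $r$ to $r'$ contains equal or adjacent tips $s\le L$ and $s'\ge L$. A leaf $J$ through both is compatible with $L$ and $L^*$. If $m\in J^+$, then $J\vee L$ grazes $m$ and contains $s'$. If $m\in J^-$, then $J\wedge L^*$ contains $s$, and grazes $m$ once $m$ is moved back. This proves the claim.

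Hence the indicator functions $\chi^+$ of $\C\in\Sigma_{pq}-\Sigma_q$ and $\chi^-$ of $\C\in\Sigma_{pq}-\Sigma_p$ are cocycles. So each is dual to a disjoint union of leaves, which are admissible. The coboundary of the indicator function of $\C\in\Sigma_m$ is $\chi^--\chi^+$. This gives the last assertion.

To separate the surfaces $\chi^+$ of $\C$ and $\C'$, place them along each edge $e$ in the order $<_e$. It suffices to see that their arcs in each triangle are disjoint. This is clear if they end on the same short edge. Suppose the arc of $\C$ ends on $pm$ and that of $\C'$ on $mq$. Then $\C\notin\Sigma_{mq}$. Take $K$ through $pq$ and a tip $r$ of $\C$, and $K'$ through $mq$ and a tip of $\C'$. As $K\vee K'$ contains $mq$, it does not contain $r$. So $r<K'$ and $\C<_{pq}\C'$, as required. The argument for $\Phi^-$ is symmetric.
\end{pf}

An {\it ideal} is a set $A=\bigcup I^-(p_n)$ with $p_1<p_2<\cdots$. Ideals are the discrete analogues of the ideal points of spacetime in {\bf [GKP]}. A {\it corner} of $A$ is a component $L$ of $\partial A$ which has a cell with tail in $I^+(p_n)$ for every $n$. Let $a_n$ be the interior in $L$ of the union of these cells.

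\begin{lem}\label{ideal}
The corners of ideals form a $G$-invariant system, with $D_0=U_0=\emptyset$. It is nonempty, and all its orbits are infinite.
\end{lem}
\begin{pf}
The set $I^+(p_n)\cap L^-$ is connected, as each of its vertices is joined to $p_n$ inside it. By (a) and (b), $a_n$ is connected. Each tail of $L$ lies in $A$, and so lies outside $I^+(p_n)$ for large $n$. Thus $(a_n)$ is a tip. Its tails lie in $K^-$ if $A\subset K^-$, and eventually in $K^+$ if not. Distinct corners of one ideal are disjoint. If $A\not\subset A'$, the tails of a corner of $A$ eventually leave $A'$. So we have a system.

Suppose $I^+(p)-I^+(q)$ were finite for every edge $p\to q$. Then $\{g:gp\ge p\}$ would be an almost invariant subset of $G$. It contains the positive powers of the class of a directed loop at $p$, and none of the negative powers. This is impossible, as $G$ has one end. So by K\"onig's lemma some infinite directed path avoids some $I^+(q)$, and there is an ideal $D\ne V$.

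Let $U$ be a component of $V-D$. The set $Y=D\cap I^-(U)$ is nonempty. Each $y\in Y$ has an outgoing neighbor in $D$, and one in $I^-(U)$. If the second is not in $Y$, it is in $U$. In that case walk from it to the first through outgoing neighbors of $y$; the first vertex outside $U$ lies in $Y$. So $Y$ contains an infinite increasing sequence. The ideal $A$ which it generates has a corner, namely the boundary of the component of $V-A$ containing $U$.

Finally, suppose a finite index subgroup preserves an ideal $A$, and let $p\to q$ with $p\in A$. By recurrence, $q\le gp$ for some $g$ in the subgroup. So $q\in A$. Hence $A=V$, which has no corners.
\end{pf}

We use two standard facts about the irreducible manifold $M$ (see {\bf [BRW]}, \S3). Subgroups of infinite index in $G$ are locally indicable, and hence left-orderable. If $b_1(M)>0$, the same is true of $G$.

\begin{thm}\label{nothing}
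If $B$ carries no lamination, then $G$ acts faithfully on the circle with Euler class $e(B)$.
\end{thm}
\begin{pf}
Use the system of corners. The invariant families $\Phi^\pm$ must be empty. So the sets $\Sigma_e$ are all equal, they contain every component of $\Gamma$, and their order is independent of $e$. For each $\C$, take the union of the ideals of all tips in components less than $\C$. This lower set is not $V$, since it lies on the negative side of any leaf through a tip of $\C$. These sets form a $G$-invariant chain. If one were nonempty, their boundaries would give a lamination. So $\Gamma$ is connected.

By Theorem~\ref{order}, $\hat G$ preserves a total order on the lifts, and the generator $z$ of the fiber acts cofinally. The stabilizer of a lift is isomorphic to the stabilizer in $G$ of its tip, and so is left-orderable by Lemma~\ref{ideal}. Ordering lexicographically gives a left order on $\hat G$ in which $z$ is cofinal. The associated action on $\mathbb R$ has a free orbit, and $z$ is conjugate to a translation. So $G$ acts faithfully on $\mathbb R/\langle z\rangle$. The Euler class of this action is the class of the extension $\hat G$.
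\end{pf}

\begin{cor}
If $B$ carries no lamination, then $|\langle e(B),S\rangle|\le-\chi(S)$ for every closed oriented surface $S\subset M$ with no sphere components. If also $e(B)=0$, then $G$ is left-orderable.
\end{cor}
\begin{pf}
The first statement is the Milnor--Wood inequality. If $e(B)=0$, the action lifts to $\mathbb R$.
\end{pf}

\section{A Generalization of Thurston's Theorem}

\begin{thm}\label{something}
If $B$ carries a lamination, then $M$ has a co-oriented taut $C^0$ foliation.
\end{thm}
\begin{pf}
If $b_1(M)>0$ this is a theorem of Gabai {\bf [Ga]}, so assume $b_1(M)=0$. Then $B$ carries no closed surface, since such a surface would meet a directed loop positively. By Zorn's lemma there is a maximal $G$-invariant non-crossing family of leaves. It contains its limits, and defines a lamination $\Lambda$.

Let $\tilde X$ be a complementary region in $\tilde M$, with stabilizer $H$ and vertex set $Z$. Each boundary leaf $L$ cuts off a set $L^-$ or $L^+$ disjoint from $Z$. Let $D_0$ be the union of the sets of the first kind, and $U_0$ the union of those of the second. Then $V=D_0\sqcup Z\sqcup U_0$, and $\tilde X$ consists of $|Z|$ and the product region over $\mathcal I=|D_0|\cap|U_0|$. As $Z/H$ is finite, $\mathcal I/H$ has compact boundary. Let $F$ be the union of its noncompact components. Removing $F\times I$ from $\tilde X/H$ leaves a compact sutured manifold $(Y,\gamma)$, with $\gamma=\partial F\times I$ and with $R_\pm$ contained in leaves.

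Leaves lift to proper planes and $M$ is irreducible, so $Y$ is irreducible. An inessential suture bounds disks in $R_+$ and $R_-$, so its component of $Y$ is $D^2\times I$. In the other components $R_\pm$ are incompressible. We show that they minimize the Thurston norm.

\vskip 12pt

Take disjoint open collars of the essential curves of $\partial F$ in the interior of $F$. The forward end of each lift of a collar is a tip. Its tails lie in one component of $D_0$, and its heads in one component of $U_0$. Suppose two such tips lie on a leaf $K$. The sets $V-U_0$ and $V-D_0$ are connected, so by (a) and (c) both tips lie on one component of the boundary of $(K^--U_0)\cup D_0$. This leaf is admissible. So these tips form an $H$-invariant system.

Admissible leaves can be pushed into $\tilde X$. So we can add the translates of $\Phi^+$, or of $\Phi^-$, to our family without creating crossings. By maximality, no leaf of $\Phi^\pm$ separates $Z$. Hence $\Sigma_m$ is the same for all $m\in Z$. Given a tip $a$, take a triangle $p<m<q$ dual to an edge of the corresponding line of $\partial\mathcal I$. Then $p\in D_0$, $m\in Z$ and $q\in U_0$. A component of the boundary of $D_0\cup(I^-(m)-m)$ grazes $m$, and every leaf grazing $m$ contains $a$. So $\Sigma_m$ consists of the component of $a$ alone. It follows that $\Gamma$ is connected, and Theorem~\ref{order} gives an $H$-invariant circular order on the tips.

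The orientation of the triple $(h_0a,h_1a,h_2a)$ is a cocycle on $H$ with values in $\{0,\pm1\}$. Its real bounded class $c$ does not depend on $a$. The sutures have amenable fundamental groups, so $c$ defines a class on $(Y,\gamma)$. By the Milnor--Wood inequality for surfaces with boundary,
$$|\langle c,S\rangle|\le2\chi_-(S)$$
for every oriented surface $S\subset Y$ with $\partial S\subset\gamma$. Moreover $\langle c,S\rangle=2\chi_-(S)$ if $c$ restricts to the class of an oriented hyperbolic structure on $S$ (see {\bf [BIW]}, \S3). Let $R$ be a component of $R_\pm$ with $\chi(R)<0$, and choose $a$ at a boundary line of $\tilde R$. The $\pi_1(R)$-orbit of $a$ lies on one leaf, and is ordered like the corresponding boundary lines. So $\langle c,R_\pm\rangle=2\chi_-(R_\pm)$, and $(Y,\gamma)$ is taut.

\vskip 12pt

By Theorems 4.2 and 5.1 of {\bf [Ga]}, $Y$ has a co-oriented foliation tangent to $R_\pm$ and transverse to $\gamma$, with no Reeb annuli in $\gamma$. It is built from a hierarchy of connected surfaces with nonempty boundary. At each gluing, the affected leaves either keep some boundary in the sutures or spiral onto $R_\pm$. So it has no closed leaf in the interior of $Y$.

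On each annulus of $\gamma$ the foliation is the suspension of a homeomorphism of $I$. The boundary curves of each component of $F$ are part of a free basis of its fundamental group, since the component is noncompact. So the foliation extends over $F\times I$. Doing this in every complementary region extends $\Lambda$ to a foliation of $M$. It has no closed leaf, so it is taut.
\end{pf}

\begin{thm}\label{main}
If a closed connected oriented $3$-manifold $M$ has a triangulation with a taut local orientation, then $\pi_1(M)$ embeds in ${\rm Homeo}^+(S^1)$.
\end{thm}
\begin{pf}
If $M=S^2\times S^1$, or more generally if $b_1(M)>0$, then $G$ is left-orderable and we are done. By Theorems~\ref{nothing} and~\ref{something}, we may assume that $b_1(M)=0$ and that $M$ has a co-oriented taut foliation. We may take its leaves to be smooth {\bf [Ca5]}.

There is no invariant transverse measure, since its cohomology class would be positive on a closed transversal. So the leaves are hyperbolic, by Candel's theorem {\bf [Cn]}. By Thurston's theorem ({\bf [CD]}, \S6), $G$ acts on a universal circle, which maps monotonically and equivariantly onto the circle at infinity of each lifted leaf. Some leaf is not simply connected, since $M\ne T^3$ (see {\bf [Li]}). A nontrivial element of its fundamental group acts with infinite order on the universal circle. So the kernel of the action has infinite index, and is left-orderable. Ordering lexicographically gives a circular order on $G$, and hence a faithful action.
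\end{pf}

\begin{cor}
No triangulation of the Weeks manifold has a taut local orientation.
\end{cor}
\begin{pf}
Its fundamental group has no faithful action on the circle {\bf [CD]}.
\end{pf}

\begin{cor}
An integral homology sphere with a taut local orientation has left-orderable fundamental group.
\end{cor}
\begin{pf}
The Euler class of the action vanishes, so the action lifts to $\mathbb R$.
\end{pf}

\begin{rmk}
A {\it taut cone field} is a time-oriented Lorentz metric in which any point can be reached from any other by a positive timelike path, and no timelike loop is null-homotopic. By Theorem 2.5 of the preprint {\bf [Ca2]}, it gives rise to a taut local orientation. So Theorem~\ref{main} applies to taut cone fields, and the Weeks manifold has none.
\end{rmk}

\begin{rmk}
The circle in Theorem~\ref{main} cannot be replaced by the line. Let $M$ be Seifert fibered over $S^2(2,3,7)$ with large Euler number. It has no horizontal foliation, so $G$ is not left-orderable {\bf [BRW]}. Its universal cover has the metric $(dx^2+dy^2)/y^2+(d\theta+dx/y)^2$, and $\theta$ increases along every path making an angle less than $\pi/4$ with the fibers. The fiber flow preserves volume, so these cones form a taut cone field.
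\end{rmk}

\section{Questions}

Our arguments leave the following open.
\begin{enumerate}
\item If $M$ is aspherical and $B$ carries a lamination, is there still a circle action with Euler class $e(B)$? We do not control the Euler class of the foliation in Theorem~\ref{something}.
\item Does every hyperbolic $3$-manifold with a taut local orientation have a pseudo-Anosov flow? A first step would be to find laminations of the circle invariant under the action of Theorem~\ref{nothing}.
\end{enumerate}

\section{References}

\begin{enumerate}
\item {\bf [BIW]} M. Burger, A. Iozzi and A. Wienhard, Surface Group Representations with Maximal Toledo Invariant, {\it Ann. of Math.}, {\bf 172} (2010) pp. 517--566.
\item {\bf [BRW]} S. Boyer, D. Rolfsen and B. Wiest, Orderable $3$-Manifold Groups, {\it Ann. Inst. Fourier}, {\bf 55} (2005) pp. 243--288.
\item {\bf [Ca1]} D. Calegari, Foliations Transverse to Triangulations of $3$-Manifolds, {\it Comm. Anal. Geom.}, {\bf 8} (2000) pp. 133--158.
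\item {\bf [Ca2]} D. Calegari, Useful Branched Surfaces Which Carry Nothing, arXiv:math/0010146.
\item {\bf [Ca3]} D. Calegari, Problems in Foliations and Laminations of $3$-Manifolds, arXiv:math/0209081.
\item {\bf [Ca4]} D. Calegari, Universal Circles for Quasigeodesic Flows, {\it Geom. Topol.}, {\bf 10} (2006) pp. 2271--2298.
\item {\bf [Ca5]} D. Calegari, Leafwise Smoothing Laminations, {\it Algebr. Geom. Topol.}, {\bf 1} (2001) pp. 579--585.
\item {\bf [CD]} D. Calegari and N. Dunfield, Laminations and Groups of Homeomorphisms of the Circle, {\it Invent. Math.}, {\bf 152} (2003) pp. 149--204.
\item {\bf [Cn]} A. Candel, Uniformization of Surface Laminations, {\it Ann. Sci. \'Ecole Norm. Sup.}, {\bf 26} (1993) pp. 489--516.
\item {\bf [DM]} B. Dushnik and E. Miller, Partially Ordered Sets, {\it Amer. J. Math.}, {\bf 63} (1941) pp. 600--610.
\item {\bf [Du]} N. Dunfield, Floer Homology, Group Orderability, and Taut Foliations of Hyperbolic $3$-Manifolds, {\it Geom. Topol.}, {\bf 24} (2020) pp. 2075--2125.
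\item {\bf [Ga]} D. Gabai, Foliations and the Topology of $3$-Manifolds, {\it J. Diff. Geom.}, {\bf 18} (1983) pp. 445--503.
\item {\bf [GKP]} R. Geroch, E. Kronheimer and R. Penrose, Ideal Points in Space-Time, {\it Proc. Roy. Soc. London A}, {\bf 327} (1972) pp. 545--567.
\item {\bf [Li]} T. Li, Laminar Branched Surfaces in $3$-Manifolds, {\it Geom. Topol.}, {\bf 6} (2002) pp. 153--194.
\end{enumerate}

\end{document}
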